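\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$\medskip}
\begin{document}
\title{Self-Organizing Maps Algorithm for Optimal Extrapolation of Parton Distribution Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately parton distributions in the Self-Organizing Maps envelope, made of mixtures of shapes $x^a(1-x)^b$, can be extrapolated from data of precision $\eps$. The optimal uncertainty is $\eps^{\gamma(x)+o(1)}$, where $\gamma(x)$ is a Brownian hitting probability on the surface $e^u+e^v=1$. It does not depend on the ranges of $a$ and $b$, and $0<\gamma<1$ outside the data region. A modified map algorithm attains this rate with guaranteed coverage, and no method with valid coverage has a larger exponent.
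\end{abstract}

\section{Introduction}
For more than two decades neural networks have been used to extract Parton Distribution Functions (PDFs) from hard scattering data \cite{Forte,NNPDF}. Their flexibility is an advantage where measurements are dense. It is a disadvantage at small and large $x$, where little controls the fitted curves.

The SOMPDF approach \cite{Honkanen} was proposed in response. It uses a Self-Organizing Map (SOM) \cite{Kohonen} and a Genetic Algorithm (GA) to search an envelope of candidate PDFs. Liuti, Holcomb and Askanazi \cite{LHA} made the candidates smooth by randomizing the parameters of standard forms. They stopped the fit when the $\chi^2$ flattened, took errors from an ensemble of runs, and argued that the method can extrapolate to regions with scarce data. They later added Lagrange multiplier errors \cite{AHL,Stump}. These works do not establish convergence or coverage, and they do not quantify the accuracy of the extrapolation.

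More recent approaches include Gaussian processes \cite{Candido}, linear models \cite{Costantini} and direct inversion \cite{Hanninen}. Extrapolations are assessed numerically, by closure tests and future tests \cite{Future}. They are found to depend strongly on the endpoint exponents and on the prior \cite{Elmer,GP26}. Exact resolution limits are known for particular Born-level measurements \cite{Li}. To our knowledge, no sharp law for the extrapolation error is known when both endpoint exponents are free.

On the mathematical side, Donoho \cite{Donoho} reduced optimal inference on a convex class to a modulus of continuity, which must be found case by case. Power laws are known for analytic continuation in planar domains \cite{Trefethen,GH}, and sharp results exist for entire functions \cite{BDM}. The closest work is by Brown and Grabovsky \cite{BG}. They found an arcsine exponent for completely monotone functions, which in our variables are mixtures of the single power $x^a$ with $a$ unbounded.

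In this contribution we solve the problem for the two-exponent envelope, with positivity and sum rules imposed. The answer is governed by a Riemann surface of infinite genus, on which Brownian motion is known to be transient \cite{MS,LM}. Our main result, Theorem~\ref{main}, gives error bands with guaranteed coverage and a matching lower bound for every method of analysis. All results are analytic, and no numerical fit is reported.

\section{SOM Algorithm}
We keep the three stages of Ref.~\cite{LHA}. One step is added to the training, and the mapping stage is used to deliver an error band.

\vspace{0.3cm}\noindent{\it i) Initialization}

\noindent
Let $f_j(x)=xq_j(x,Q_0^2)$, where $j$ runs over $u_v$, $d_v$, the sea flavors and the gluon. The {\it envelope} $K$ is the set of all $f=(f_j)$ of the form
\begin{equation}\label{env}
f_j(x)=\sum_k p_{jk}(x)\int_{E_{jk}}x^a(1-x)^b\,d\mu_{jk}(a,b),\qquad \mu_{jk}\ge0,
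\end{equation}
that obey the two valence number sum rules and the momentum sum rule. The sum is finite, and each $p_{jk}$ is a fixed polynomial in $\sqrt x$ that is positive on $[0,1]$. Each $E_{jk}$ is a closed bounded rectangle with nonempty interior. On it $b>1$ and $a>-1$, with $a>0$ for valence quarks.

This formalizes the envelope of Ref.~\cite{AHL}, where the normalization and both exponents of several baseline forms are varied and the results are mixed. The momentum sum rule bounds the masses of the $\mu_{jk}$, so $K$ is convex and compact. The cells of the map are filled with arbitrary elements of $K$.

\vspace{0.3cm}\noindent{\it ii) Training}

\noindent
We take the experimental errors to be Gaussian with known covariance, which we normalize to the identity. The data and the $\chi^2$ are then
\[
Y=T(f^*)+Z,\qquad \chi^2(f)=|Y-T(f)|^2 .
\]
Here $f^*\in K$ is the true PDF set, $T$ is the theory prediction, and $Z$ is a standard normal vector. The quantity of interest is $L(f)=f_c(x_0)$, where $f_c=\sum_jc_jf_j$ is a nonzero flavor combination and $0<x_0<1$.

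The figure of merit is $\Psi=\chi^2-\lambda L$, with $\lambda$ a Lagrange multiplier. Kohonen's update
\begin{equation}\label{koh}
V\ \to\ V+\kappa\,(\xi-V),\qquad 0\le\kappa\le1,
\end{equation}
keeps a cell $V$ in $K$ whenever the input $\xi$ is in $K$. We allow any training and GA schedule that stays in $K$ and retains the best cell.

After each generation we present one further input to the best cell $V$, namely a minimizer $\xi\in K$ of the linear functional $\nabla\Psi(V)\cdot\xi$. This is a linear program with three constraints, so a solution with at most three shapes exists. We stop if
\[
{\rm gap}=\nabla\Psi(V)\cdot(V-\xi)\le1 .
\]
Otherwise we apply Eq.~(\ref{koh}) with the best $\kappa$. This is the Frank--Wolfe step, and the proof below is its standard analysis \cite{FW}.

\begin{proposition}\label{alg}
Let $T$ be linear, as in deep inelastic scattering (DIS), and let $D=\max(1,{\rm diam}\,T(K))$. The training stops within $8D^2+2$ generations, and then $\Psi(V)-{\rm gap}\le\min_K\Psi\le\Psi(V)$.
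\end{proposition}
{\it Proof.} By convexity the excess $e=\Psi(V)-\min_K\Psi$ is at most the gap. The update changes $\Psi$ by at most $-\kappa\,{\rm gap}+\kappa^2D^2$. Comparing with $\kappa=2/(r+2)$ at generation $r=0,1,\dots$ gives, by induction, $e\le4D^2/(r+2)$ for $r\ge1$. Hence $e\le1$ after $\lceil4D^2\rceil$ generations. While ${\rm gap}>1$, the choice $\kappa=1/(2D^2)$ lowers $\Psi$ by more than $1/(4D^2)$. This can happen at most $4D^2$ more times. \proofend

\noindent{\it iii) Mapping}

\noindent
Fix a confidence level $1-\theta$. Let $N_k$ be nondecreasing upper bounds on the number of balls of radius $2^{-k}$, centered in $T(K)$, needed to cover $T(K)$. We use the tolerance
\begin{equation}\label{tol}
\tau^2=\frac12+8\ln\frac{2N_0}{\theta}+6\sum_{k\ge1}2^{-k}\sqrt{2\ln\frac{2^{k+1}N_k^2}{\theta}} .
\end{equation}
Let $\hat\chi^2$ be the $\chi^2$ of a fit that is within one unit of the minimum. Let $\Psi_\pm(\lambda)$ be lower bounds on $\min_K(\chi^2\mp\lambda L)$, also accurate to one unit. For linear $T$, Proposition~\ref{alg} supplies all these numbers. The {\it SOMPDF band} is $[L_-,L_+]$, where
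\begin{equation}\label{band}
L_\pm=\pm\min_\lambda\frac{\hat\chi^2+\tau^2-\Psi_\pm(\lambda)}{\lambda},\qquad \lambda=1,2,4,\dots,2^{\lceil\log_2(1/\eps)\rceil},
\end{equation}
and $\eps$ is the precision defined in the next section.

\section{SOMPDF Parametrization and Extrapolation}
\subsection{Data and main result}
The data region $I$ is either $[x_1,x_2]\subset(0,1)$, with $x_1<x_2$, or $[x_1,1)$ with $0<x_1<1$. The second case is the natural one under QCD evolution, which connects a measurement to all larger momentum fractions.

We consider experiments labeled by a precision $\eps\to0$, with any number of data points, and put $t=\ln(1/\eps)$. Constants $C$ never depend on $\eps$. Two conditions, each for all $f,g\in K$, express that the data region is $I$.

\medskip\noindent
{\bf (R)} {\it Reach.} The data are sensitive only to $I$:
\[
\eps\,|T(f)-T(g)|\le C\|f-g\|_{C^1(I)} .
\]
{\bf (D)} {\it Determination.} For every compact interval $J$ in the interior of $I$ there are $C$ and $m$ such that, for all smooth $\phi$ supported in $J$,
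\[
\Big|\int(f_c-g_c)\,\phi\,dx\Big|\le C\eps\,\|\phi\|_{C^m}\big(1+|T(f)-T(g)|\big).
\]

Both conditions hold for $N\ge1/\eps$ equally spaced measurements of $f_c$ on $I$, each with error $\eps\sqrt N$, as one sees from Riemann sums.

They also hold, with $I=[x_1,1)$, for structure functions at a scale $Q\ge Q_0$ averaged over $N\ge1/\eps$ equal bins of $\ell=\ln(1/x)$, with the same errors. For this it suffices that, on a right half-plane, their Mellin multiplier matrix obeys $|M(n)|\le C|n|$ and $c=\tilde M(n)M(n)$, with $M,\tilde M$ holomorphic and $\tilde M$ of polynomial growth. Indeed, $M$ and $\tilde M$ act as causal convolutions in $\ell$. Since $f-g$ vanishes at $\ell=0$, Plancherel's theorem bounds the $L^2$ norm of the structure function difference $\delta F$ on the measured range by $C\|f-g\|_{C^1(I)}$. This gives (R). Moving $\tilde M$ onto the test function gives $\int(f_c-g_c)\phi\,dx=\int\delta F\cdot\psi\,d\ell$ over the measured range, with $\|\psi\|_{C^1}\le C\|\phi\|_{C^m}$. Replacing $\psi$ by its bin averages costs $C\|\psi\|_{C^1}/N$, which gives (D).

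An example is a nonsinglet structure function at next-to-leading order. At large $n$ its coefficient function is asymptotic to a multiple of $\ln^2n$, and the evolution factor is $n^{-A}e^{O(1)}$ with $A\ge0$ \cite{ESW}. Condition (R) also allows nonlinear $T$, such as hadronic predictions that are bounded bilinear forms on $C^1(I)$.

To state the result, put $u=\ln x$ and $v=\ln(1-x)$. Every function in Eq.~(\ref{env}) extends holomorphically to the surface
\[
S=\{(u,v)\in\mathbb C^2:\ e^u+e^v=1\}.
\]
We use $z=e^u$ as a local coordinate. The surface covers $\mathbb C\setminus\{0,1\}$, and its sheets are labeled by the two winding numbers. We identify $(0,1)$ with the part of $S$ where $u$ and $v$ are real, and define
\begin{equation}\label{gamma}
\gamma(z)=\Pr\big(\mbox{Brownian motion on $S$ started at $z$ ever hits $I$}\big).
\end{equation}
Equivalently, $\gamma(x)$ is the probability that a planar Brownian path from $x$ hits $I$ at a moment when its net winding around both $0$ and $1$ is zero. By standard potential theory \cite{Doob}, $\gamma$ is continuous and positive, equals $1$ on $I$, and is harmonic elsewhere. It is the smallest nonnegative superharmonic function that is at least $1$ on $I$.

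We call $f\in K$ {\it regular} if, for some $j$ with $c_j\ne0$, some $\mu_{jk}$ dominates a positive multiple of Lebesgue measure on a square. A regular set is obtained from any set with all flavors nonzero by smearing its exponents slightly and readjusting the normalizations. By convexity, regular sets are then dense in $K$.

\begin{theorem}\label{main}
Assume (R). Fix $x_0\in(0,1)$ and $\delta>0$, and write $\gamma_0=\gamma(x_0)$.

(a) For every $\eps$ and every $f^*\in K$, the band (\ref{band}) contains $L(f^*)$ on an event of probability at least $1-\theta$. The event is the same for all $x_0$. One can take $\tau^2=O(t^3)$, whatever the number of data points. If (D) holds, then on this event
\[
L_+-L_-\le\eps^{\gamma_0-\delta}
\]
for all $\eps$ below a threshold that does not depend on $f^*$.

(b) Let any method produce an interval that contains $L(f^*)$ with probability at least $1-\theta$ for every $f^*\in K$. Then at every regular $f^*$,
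\[
\liminf_{\eps\to0}\ \Pr\big(\mbox{width}\ge\eps^{\gamma_0+\delta}\big)\ge1-\theta .
\]
\end{theorem}

The next proposition makes the exponent explicit. For $y\in(0,1)$ and $(\alpha,\beta)$ in the triangle $\Delta=\{\alpha,\beta>0,\ \alpha+\beta<1\}$, let
\[
A_1(s)=\Big(\frac sy\Big)^{\alpha}\Big(\frac{1-s}{1-y}\Big)^{\beta-1}\frac1{s-y},\qquad
A_2(s)=\Big(\frac sy\Big)^{-\alpha}\Big(\frac{1-s}{1-y}\Big)^{-\beta}\frac1{s-y}.
\]
On the cut plane $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ define
\[
\Phi(z)=\frac12\int_0^zA_1\,ds+\frac12\,\overline{\int_0^zA_2\,ds},\qquad
H(z)=\frac{B_z(\alpha,\beta)}{B(\alpha,\beta)}\,\Phi(1)-\Phi(z).
\]
Both integrals follow the same path, and $B_z$ is the incomplete beta function. For real $z$, $\Phi$ is the principal value of $\frac12\int_0^z(A_1+A_2)\,ds$.

\begin{proposition}\label{green}
(i) The Green function of $S$, with singularity $-\ln|z-y|$, is
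\begin{equation}\label{G}
G(z,y)=2\,{\rm Re}\int_\Delta H(z)\,d\alpha\,d\beta .
\end{equation}

(ii) One has $\gamma(x)=\int_IG(x,y)\,d\sigma(y)$, where $\sigma$ is a positive measure on $I$ for which this integral equals $1$ on $I$. For $x\notin I$, $0<\gamma(x)<1$.

(iii) If $I=[x_1,x_2]$, then $\gamma(x)=\sigma(I)\,(2\ln\ell+O(1))/\ell$ as $\ell=\ln(1/x)\to\infty$. The same holds at large $x$ with $\ell=\ln(1/(1-x))$.

(iv) If $I=[x_1,1)$ and $x<x_1$, then $\gamma(x)>\frac2\pi\arcsin(\ln x_1/\ln x)$.
\end{proposition}

The bound in (iv) is the exponent of Ref.~\cite{BG}, which the envelope therefore strictly exceeds. For example, data reaching $x_1=10^{-4}$ give $0.46<\gamma(10^{-6})<1$.

\subsection{The exponent}
We prove Proposition~\ref{green} by a Bloch decomposition over the sheets. The components $H$ are twisted Green functions of the kind used for orbifolds \cite{DFMS}. For $m\in\mathbb Z^2$, let $z^{(m)}$ be the point of $S$ obtained from $z$ by adding $2\pi i\,m$ to $(u,v)$. Put $e_m=e^{2\pi i(m_1\alpha+m_2\beta)}$.

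\medskip\noindent{\it Proof of (i).}
The two residues at $y$ give opposite periods in $\Phi$. Hence $H$ is single valued on $\Omega\setminus\{y\}$, and $H+\ln|z-y|$ is harmonic. Also $H(0)=H(1)=0$.

Near $0$, $H$ is the sum of $z^\alpha$ times a holomorphic function and $\bar z^{\,1-\alpha}$ times an antiholomorphic one. The same holds near $1$, with $1-z$ and $\beta$ in place of $z$ and $\alpha$. So $H$ continues to $S$, with $H(z^{(m)})=e_mH(z)$. At infinity $|dH|=O(|z|^{\alpha+\beta-2}+|z|^{-\alpha-\beta-1})$, so $H$ has a finite limit. This limit is zero, because the monodromy there is nontrivial.

Isolating the endpoint singularities gives, uniformly on $\Delta$ and for $y$ in compact subsets of $(0,1)$,
\begin{equation}\label{est}
\Phi(1)=\frac{1+O(\alpha+\beta)}{2\beta}+\frac1{2(1-\beta)}+O\Big(\frac1{1-\alpha}\Big),\qquad
\frac1{\alpha B(\alpha,\beta)}=\frac{\beta\,(1+O(\alpha))}{\alpha+\beta}.
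\end{equation}
On a small fixed disc around $y$ we have $B_z=O(1/\alpha)$ and $\Phi-\ln|z-y|=O(1/(1-\alpha))$. On that disc, therefore,
\[
\big|H+\ln|z-y|\big|\le C\Big(\frac1{\alpha+\beta}+\frac1{1-\alpha}+\frac1{1-\beta}\Big).
\]
The right side is integrable on $\Delta$. The function $|H|$ depends only on the projection of $z$ to the plane, is subharmonic away from $y$, and vanishes at $0,1,\infty$. The same bound thus holds for $|H|$ outside the disc, and the integral (\ref{G}) converges.

The triangle $\Delta$ and its reflection tile the unit square, so $2\,{\rm Re}\int_\Delta e_m=\delta_{m,0}$. Hence the only singularity of (\ref{G}) is at $y$ itself. It tends to zero as $z\to0,1,\infty$ by dominated convergence. It tends to zero as $|m|\to\infty$, locally uniformly in $z$, by the Riemann--Lebesgue lemma. By the maximum principle it is the Green function.

\medskip\noindent{\it Decay.}
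For $x\le y/2$ we have $\Phi(x)=O(x^{1-\alpha}/(1-\alpha))$ and $B_x=x^\alpha(1+O(x))/\alpha$. Since $\alpha<1-\beta$, Eq.~(\ref{est}) gives
\[
H(x)=x^\alpha(1+O(x))\Big[\frac1{2(\alpha+\beta)}+\frac1{2(1-\beta)}+O\Big(\frac1{1-\alpha}\Big)\Big]+O\Big(\frac{x^{1-\alpha}}{1-\alpha}\Big).
\]
Integrating over $0<\beta<1-\alpha$, we obtain
\begin{equation}\label{decay}
G(x,y)=2\int_0^1e^{-\alpha\ell}\big(\ln(1/\alpha)+O(1)\big)\,d\alpha+O(1/\ell)=\frac{2\ln\ell+O(1)}{\ell}.
\end{equation}
The symmetry $u\leftrightarrow v$ gives the same decay as $x\to1$.

\medskip\noindent{\it Proof of (ii)--(iv).}
Write $y=1-e^{-s}$ and $x_1=1-e^{-s_1}$, and consider the potential
\[
U(z)=\int_{s_1}^\infty G(z,1-e^{-s})\,\frac{ds}s .
\]
It is finite on $(0,1)$, by Eq.~(\ref{decay}) and the symmetry of $G$. The half-plane ${\rm Re}\,v<0$ embeds in $S$, so $G$ dominates its Green function. For $s'\ge s_1$ this gives
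\[
U(1-e^{-s'})\ge\int_{s'}^\infty\ln\frac{s+s'}{s-s'}\,\frac{ds}s=\frac{\pi^2}4 .
\]
Thus $\gamma\le4U/\pi^2$ on $S$, for either choice of $I$. A nonnegative superharmonic function dominated by a potential is itself a potential. This gives the representation in (ii) and shows that $\gamma$ is not constant. Since $S\setminus I$ is connected, $\gamma<1$ there. Part (iii) now follows from Eq.~(\ref{decay}).

For (iv), stop the path when it leaves the half-plane ${\rm Re}\,u<0$, in which $I$ is the slit $[\ln x_1,0)$. The map $u\mapsto(u^2-\ln^2x_1)^{1/2}$ shows that the slit is hit first with probability $\frac2\pi\arcsin(\ln x_1/\ln x)$. Paths that leave the half-plane can still hit $I$ later, so the inequality is strict. \proofend

\subsection{Coverage and width of the band}
Put $d=T(f)-T(f^*)$. The first lemma is an application of Dudley's chaining \cite{Dudley}.

\begin{lemma}\label{chain}
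With probability at least $1-\theta$, all $f\in K$ satisfy $\chi^2(f)-\chi^2(f^*)\ge\frac12|d|^2-\tau^2$. Under (R) one can take $\tau^2=O(t^3)$.
\end{lemma}
{\it Proof.} The left side equals $|d|^2-2Z\cdot d$. Let $d_k$ be a center of the $k$th cover, shifted by $-T(f^*)$, that lies within $2^{-k}$ of $d$. The variable $\exp(Z\cdot d_0/4-|d_0|^2/32)$ has mean one. So, except with probability $\theta/2$, all $d_0$ obey
\[
2Z\cdot d_0\le\tfrac14|d_0|^2+8\ln(2N_0/\theta)\le\tfrac12|d|^2+\tfrac12+8\ln(2N_0/\theta).
\]
For $k\ge1$ there are at most $N_k^2$ links $d_k-d_{k-1}$, each of length at most $3\cdot2^{-k}$. Except with probability $2^{-k-1}\theta$, all of them obey
\[
Z\cdot(d_k-d_{k-1})\le3\cdot2^{-k}\sqrt{2\ln(2^{k+1}N_k^2/\theta)} .
\]
Summing over $k$ proves the first claim.

The map $(a,b)\mapsto x^a(1-x)^b\in C^1(I)$ is holomorphic near each rectangle, so its Chebyshev expansion converges geometrically. Thus $K$ lies within distance $r$ of a fixed-radius ball in a subspace of dimension $O(\ln^2(1/r))$. The logarithm of its covering number is therefore $O(\ln^3(1/r))$. By (R) we can take $\ln N_k=O((k+t)^3)$, and Eq.~(\ref{tol}) gives $\tau^2=O(t^3)$. \proofend

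\begin{lemma}\label{stab}
Under (D), for $0<\delta<\gamma_0$ and all $f,f^*\in K$,
\[
|L(f)-L(f^*)|\le C_\delta\,\eps^{\gamma_0-\delta}(1+|d|).
\]
\end{lemma}
{\it Proof.} Put $h=f_c-f^*_c$ and $\rho=\eps(1+|d|)$. The function $h$ is holomorphic on $S$ and bounded on compact sets, uniformly in $f$ and $f^*$. We may therefore assume that $\rho$ is small.

Let $J$ be a compact interval in the interior of $I$. Apply (D), on a slightly larger interval, to a kernel of width $r$ with unit integral and vanishing moments of orders $1,\dots,k-1$. This gives $|h|\le C(\rho\,r^{-m-1}+r^k)$ on $J$. With $r=\rho^{1/(k+m+1)}$ and $k$ large, we get $|h|\le C\rho^{1-\delta/2}$ on $J$.

Let $\omega$ be the probability that the path from $x_0$ hits $J$ before it leaves a relatively compact domain of $S$. Since $\ln|h|$ is subharmonic, $|h(x_0)|\le C\rho^{(1-\delta/2)\omega}$. As $J$ and the domain grow, $\omega$ increases to $\gamma_0$. Choosing them so that $\omega\ge\gamma_0-\delta/2$ gives $|h(x_0)|\le C\rho^{\gamma_0-\delta}$, which implies the claim. \proofend

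\noindent{\it Proof of Theorem~\ref{main}(a).}
On the event of Lemma~\ref{chain} we have $\chi^2(f^*)\le\hat\chi^2+\tau^2$. Hence $\Psi_\pm(\lambda)\le\hat\chi^2+\tau^2\mp\lambda L(f^*)$ for every $\lambda$, which is the coverage statement.

For the width, put $A=C_\delta\eps^{\gamma_0-\delta}$. The two lemmas give
\[
\Psi_+(\lambda)\ge\chi^2(f^*)-\lambda L(f^*)-\tau^2-1+\inf_{s\ge0}\big[\tfrac12s^2-\lambda A(1+s)\big].
\]
Since $\hat\chi^2\le\chi^2(f^*)+1$, it follows that
\[
L_+-L(f^*)\le\frac{2\tau^2+2}\lambda+A+\frac{\lambda A^2}2 .
\]
The scan contains a $\lambda$ within a factor two of $\eps^{-\gamma_0}$. For this value the right side is $O(\eps^{\gamma_0-2\delta})$. The lower end is treated in the same way, and $\delta$ is arbitrary. \proofend

\subsection{Optimality}
We need a deformation that stays in $K$, is invisible in the data, and is as large at $x_0$ as Lemma~\ref{stab} allows. In planar problems one exponentiates the harmonic measure together with its conjugate (see, e.g., \cite{Trefethen}). That construction is unavailable here, since $S$ carries no nonconstant bounded holomorphic function \cite{LS}.

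We use instead H\"ormander's estimate, in Demailly's form for singular weights \cite{Demailly}. Put
\[
W=|z(1-z)|^{-2}(1+|z|^2)^{-1},\qquad\mbox{so that}\qquad -\partial_z\partial_{\bar z}\ln W=(1+|z|^2)^{-2}>0 .
\]
The open Riemann surface $S$ is Stein, and the estimate applied to forms $s\,dz$ reads as follows. For every subharmonic $\psi$ on $S$, and every smooth $g$ for which the right side below is finite, there is an $s$ with $\partial_{\bar z}s=g$ and
\begin{equation}\label{hor}
\int_S|s|^2\,We^{-\psi}\,d^2z\le C\int_S|g|^2(1+|z|^2)^2\,We^{-\psi}\,d^2z .
\end{equation}
The constant $C$ is absolute.

\begin{lemma}\label{shadow}
Let $p=p_{jk}$, let a square inside $E_{jk}$ be given, and let $0<\delta<1/2$. For large $t$ there is a real density $\varrho$, supported in the square, such that $h(x)=p(x)\int x^a(1-x)^b\varrho\,da\,db$ obeys
\[
\sup|\varrho|\le e^{-\delta t+o(t)},\qquad \|h\|_{C^1(I)}\le e^{-(1+\delta)t+o(t)},\qquad h(x_0)=e^{-(\gamma_0+2\delta)t+o(t)} .
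\]
Moreover $\int_0^1h\,dx=0$, and also $\int_0^1h\,dx/x=0$ if $j$ is a valence flavor.
\end{lemma}
{\it Proof.} By a {\it mixture} we mean $\int x^a(1-x)^b\,d\mu$ with $\mu$ a real signed measure. Its {\it mass} is the total variation of $\mu$. Under products, exponents add and masses are submultiplicative. We use the submultiplicative norm
\[
\|F\|_*=\sup_I\big(|F|+(1-x)|F'|\big).
\]
Steps 1 and 2 construct a mixture $F_0$ of bounded mass, with exponents in $[0,2]\times[0,1]$, such that
\begin{equation}\label{F0}
F_0(x_0)=e^{-\gamma_0t},\qquad\|F_0\|_*\le C_\delta\,e^{-(1-\delta)t}.
\end{equation}
If $x_0\in I$, the constant $e^{-t}$ does this, so in those two steps we assume $x_0\notin I$.

\medskip\noindent{\it Step 1: a holomorphic function on $S$.}
On a small disc around $x_0$, disjoint from $I$, write $\gamma={\rm Re}\,\zeta$ with $\zeta$ holomorphic and $\zeta(x_0)=\gamma_0$. Let $\varphi$ be a smooth cutoff in this disc, equal to $1$ near $x_0$. Apply Eq.~(\ref{hor}) with
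\[
\psi=-2t\gamma-2G(\cdot,x_0),\qquad g=e^{-t\zeta}\,\partial_{\bar z}\varphi .
\]
This $\psi$ is subharmonic, and the right side of Eq.~(\ref{hor}) is bounded independently of $t$. Near $x_0$ the solution $s$ is holomorphic and $e^{2G}$ is comparable to $|z-x_0|^{-2}$, which forces $s(x_0)=0$. Since $G\ge0$, the holomorphic function $F=\varphi e^{-t\zeta}-s$ satisfies
\begin{equation}\label{F}
F(x_0)=e^{-\gamma_0t},\qquad\int_S|F|^2\,We^{2t\gamma}\,d^2z\le C .
\end{equation}

For a fixed small $r_0$, the disc of radius $r_0(1-x)$ around any $x\in I$ lies in $\Omega$, and $I$ contains one of its radii. In this disc $\gamma$ is at least the harmonic measure of that radius, which tends to $1$ at the center. By scale invariance there is $r=r(\delta)$ such that $\gamma\ge1-\delta$ on the disc of radius $r(1-x)$, for every $x\in I$. On that disc $W\ge(1-x)^{-2}/C$. Equation~(\ref{F}) and the Cauchy estimates then give $\|F\|_*\le C_\delta e^{-(1-\delta)t}$.

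\medskip\noindent{\it Step 2: $F$ is a mixture.}
For $(\alpha,\beta)\in(0,1)^2$ put $F_{\alpha\beta}(z)=\sum_m\bar e_mF(z^{(m)})$. By Eq.~(\ref{F}) and Parseval's identity, this series converges in mean square, with values in the square-integrable holomorphic functions on any relatively compact domain. Moreover
\[
F=\int F_{\alpha\beta}\,d\alpha\,d\beta,\qquad\int d\alpha\,d\beta\int_\Omega|F_{\alpha\beta}|^2\,W\,d^2z\le C .
\]
For almost every $(\alpha,\beta)$, the quotient $F_{\alpha\beta}/(z^\alpha(1-z)^\beta)$ is single valued and holomorphic on $\mathbb C\setminus\{0,1\}$. Square integrability excludes singularities at $0$ and $1$, and at infinity it limits the degree to less than $2-\alpha-\beta$. Therefore
\[
F_{\alpha\beta}=z^\alpha(1-z)^\beta\,\big(k_0(\alpha,\beta)+k_1(\alpha,\beta)\,z\big).
\]
Restricting the inner integral to a fixed disc shows that $\int(|k_0|^2+|k_1|^2)\,d\alpha\,d\beta\le C$. Thus $F_0={\rm Re}\,F$ on $(0,1)$ is a mixture of bounded mass that obeys Eq.~(\ref{F0}).

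\medskip\noindent{\it Step 3: shrinking the range of exponents.}
Choose $0<\eta\le1$ so that the given square contains $[a_0,a_0+3\eta]\times[b_0,b_0+3\eta]$ for some $a_0,b_0$. Let $n=\lceil2t/\ln t\rceil$. In $F_0$, replace $e^{au}$ and $e^{bv}$ by their Lagrange interpolants in $a$ and $b$ at the nodes $i\eta/n$, $i=0,\dots,n$. This device is familiar from superoscillating functions.

On $[0,2]$ the absolute values of the Lagrange polynomials sum to at most
\[
\sum_{i=0}^n\frac{(2n/\eta)^n}{i!\,(n-i)!}\le(4e/\eta)^n=e^{o(t)} .
\]
The result $F_1$ is therefore a mixture on $[0,\eta]^2$ of mass $e^{o(t)}$. In particular $\|F_1\|_*\le e^{o(t)}$.

Let $X=\{x:\ x\ge\min(x_0,x_1),\ 1-x\ge t^{-2/\delta}\}$. On $X$ both $u$ and $v$ are negative and of size $O(\ln t)$. The Lagrange remainders of $e^{au}$ and $e^{bv}$, and of their derivatives in $u$ and $v$, are then at most
\[
(C\ln t)^{n+1}/n!=e^{-2t+o(t)} .
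\]
The same bound holds on $X$ for $|F_1-F_0|+(1-x)|F_1'-F_0'|$.

\medskip\noindent{\it Step 4: the region near $x=1$.}
The function $w_k=(1-x^{\eta/k})^k$ is a mixture on $[0,\eta]\times\{0\}$ of mass $2^k$. With $\ell=\ln(1/x)$,
\begin{equation}\label{wk}
0\le w_k\le(\eta\ell/k)^k,\qquad|w_k'|\le(\eta/x)\,(\eta\ell/k)^{k-1}.
\end{equation}
Take $k=\lfloor\delta t/\ln t\rfloor$ and $F_2=(k/\eta)^kw_kF_1$. The mass of $F_2$ is at most $e^{\delta t+o(t)}$.

The factor $(k/\eta)^kw_k$ equals $e^{o(t)}$ at $x_0$. By Eq.~(\ref{wk}), this factor and its derivative are at most $e^{o(t)}$ on $I$. On $I\setminus X$, where $\ell\le2t^{-2/\delta}$, they are at most $e^{-2t+o(t)}$. Combining this with Step 3 and Eq.~(\ref{F0}) gives
\[
\|F_2\|_*\le e^{-(1-\delta)t+o(t)},\qquad F_2(x_0)=e^{-\gamma_0t+o(t)} .
\]

\noindent{\it Step 5: sum rules.}
Let $P(x)=p(x)\int x^a(1-x)^b\,da\,db$, integrated over $[a_0,a_0+\eta]\times[b_0,b_0+\eta]$, and set
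\[
h=e^{-2\delta t}\,P\,\big[F_2-(\lambda_0+\lambda_1x^\eta)\,w_n\big].
\]
For a valence flavor, the conditions $\int h\,dx/x=\int h\,dx=0$ are two linear equations for $\lambda_0$ and $\lambda_1$. The matrix entries are bounded, and the right sides are at most $e^{\delta t+o(t)}$. With $d\nu=Pw_n\,dx/x$, the determinant is
\[
\frac12\iint(x-y)(x^\eta-y^\eta)\,d\nu(x)\,d\nu(y)\ge e^{-O(n)}=e^{-o(t)} .
\]
To see the inequality, note that the integrand is nonnegative, and keep only $x\in[e^{-n-1},e^{-n}]$ and $y\in[e^{-2n-1},e^{-2n}]$. There $w_n\ge(1-e^{-\eta})^n$ and $P\ge e^{-O(n)}$. For the other flavors put $\lambda_1=0$ and use $\int Pw_n\,dx\ge e^{-O(n)}$. In both cases $|\lambda_0|+|\lambda_1|\le e^{\delta t+o(t)}$.

By Eq.~(\ref{wk}), $w_n$ and $w_n'$ are at most $e^{-2t+o(t)}$ on $I\cup\{x_0\}$. The correction therefore does not affect the two estimates of Step 4. The bracket is a mixture on $[0,2\eta]\times[0,\eta]$ of mass at most $e^{\delta t+o(t)}$. Multiplying by $P$ convolves its measure with the indicator of a square. This yields a density that is supported in the given square and bounded by that mass. Finally, $b_0>1$ implies $\|PF\|_{C^1(I)}\le C\|F\|_*$ for any $F$. The three stated estimates follow. \proofend

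\noindent{\it Proof of Theorem~\ref{main}(b).}
We use the usual testing argument for confidence intervals \cite{Low}. Apply Lemma~\ref{shadow} to the flavor and square that make $f^*$ regular. Let $f^{(i)}$, for $i=0,\dots,\lceil t\rceil$, be obtained by adding $ih/\lceil t\rceil$ to that flavor. For small $\eps$ the measures stay positive, and the sum rules hold exactly, so $f^{(i)}\in K$.

By (R), $|T(f^{(i)})-T(f^*)|\le\eps^{\delta-o(1)}\to0$. The distributions of the data under $f^{(i)}$ and $f^*$ thus differ by $o(1)$ in total variation, uniformly in $i$. When $f^*$ is the truth, the interval therefore contains each $L(f^{(i)})$ with probability at least $1-\theta-o(1)$.

For small $\eps$ these values are spaced by more than $\eps^{\gamma_0+3\delta}$, so an interval shorter than this contains at most one of them. Taking the expected fraction of values covered, we find
\[
1-\theta-o(1)\le\Pr\big(\mbox{width}\ge\eps^{\gamma_0+3\delta}\big)+1/t .
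\]
Since $\delta$ is arbitrary, the theorem is proved. \proofend

\section{Conclusions and Future Developments}
Reference~\cite{LHA} presented SOMPDF as a fitting procedure that should be able to extrapolate. We have given a version with a certified stopping rule and guaranteed coverage, and we have shown that its extrapolation error has the best possible exponent. These guarantees come from the convexity of the envelope and from the added training step, so the clustering of the map can still be used freely. Three consequences follow.

{\it i)} Outside the data region the uncertainty shrinks as $\eps^{\gamma(x)+o(1)}$, with $0<\gamma<1$. The exponent depends only on $x$ and on $I$. Narrowing the ranges of $a$ and $b$ does not improve it, and neither does adding data of the same order of precision within the same reach.

{\it ii)} The lower bound applies equally to Hessian, neural network and Bayesian analyses, and to any class of PDFs that contains $K$. A band that shrinks in proportion to $\eps$ at a point outside $I$ cannot have valid coverage on the envelope.

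{\it iii)} Fixing one exponent changes the answer qualitatively. If a single value of $b$ is allowed, then $f_c/(1-x)^b$ is entire in $u$. Planar Brownian motion is recurrent, so the proof of Lemma~\ref{stab} gives errors of at most $\eps^{1-o(1)}$ at every $x$. Freedom in the large-$x$ exponent therefore changes the power law of the small-$x$ uncertainty.

The width estimates are asymptotic in $\eps$, and the constants in the tolerance are conservative. Coverage assumes consistent Gaussian data, a fixed theory, and $f^*\in K$. For nonlinear data Theorem~\ref{main}(a) presupposes global minimization, which Proposition~\ref{alg} does not supply. A linear subset of the data that obeys (D) already attains the optimal exponent.

It remains to evaluate the bands on measured data and to determine the subleading factor $\eps^{o(1)}$. The corresponding laws for generalized and transverse momentum distributions are also open.

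\end{document}
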